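# A short proof of Shimizu's characterization of quasi-Frobenius algebras in finite tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimizu gave nine equivalent conditions for an algebra in a finite tensor category to be quasi-Frobenius. One of them is being Morita equivalent to a Frobenius algebra. We prove the whole theorem from adjunctions, the Krull–Schmidt theorem and the basic Morita theorem. The Frobenius algebra is recognized by counting indecomposable summands, without any Serre functor. The conditions that mention the relative Serre functor are handled directly from its definition. The proof works over any field and does not require the unit object to be simple.

## 1. Introduction

### The theorem

Let $k$ be a field. All categories and functors are $k$-linear. An abelian category is *finite* if it is equivalent to the category $\operatorname{mod}R$ of finite-dimensional right modules over a finite-dimensional algebra $R$.

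Let $\mathcal C$ be a finite abelian rigid monoidal category with bilinear tensor product. It is a *finite tensor category* if its unit $\mathbf 1$ is simple, but we do not assume this. We write $\operatorname{Hom}$ for morphisms in $\mathcal C$. The duals of $X$ have evaluations $X^*\otimes X\to\mathbf 1$ and $X\otimes{}^*X\to\mathbf 1$.

Let $A$ be an algebra in $\mathcal C$. Its right modules form a finite abelian category $\mathcal C_A$, with morphism spaces $\operatorname{Hom}_A$, on which $\mathcal C$ acts from the left. The internal Hom $[M,N]\in\mathcal C$ of two modules is defined by
$$\operatorname{Hom}(X,[M,N])\cong\operatorname{Hom}_A(X\otimes M,N).\tag{1.1}$$
We use the following notions exactly as in [Sh].

* A module $M$ is *$\mathcal C$-projective* if $[M,-]$ is exact, and *$\mathcal C$-injective* if $[-,M]$ is exact.
* The *relative Serre functor* is the right exact endofunctor $\mathbb S$ of $\mathcal C_A$ for which there is a natural isomorphism
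$$[M,\mathbb SP]\cong[P,M]^*\qquad(M,P\in\mathcal C_A,\ P\text{ $\mathcal C$-projective}).\tag{1.2}$$
  We reprove its existence and uniqueness in Section 6.
* The *Nakayama functor* $\mathbb N$ of $\mathcal C_A\simeq\operatorname{mod}R$ is $-\otimes_RDR$, where $DR=\operatorname{Hom}_k(R,k)$. See [FSS] for an intrinsic description.
* An algebra $B$ with multiplication $m$ is *Frobenius* if, for some $\lambda\colon B\to\mathbf 1$, the morphism $\phi_\lambda=(\lambda m\otimes\mathrm{id})\circ(\mathrm{id}\otimes\mathrm{coev}_B)\colon B\to B^*$ is invertible.
* Algebras $A$ and $B$ are *Morita equivalent* if $\mathcal C_A\simeq\mathcal C_B$ as $\mathcal C$-module categories.

**Theorem** (Shimizu [Sh, Theorem 1.2], for $\mathbf 1$ simple). *For an algebra $A$ in $\mathcal C$, the following are equivalent.*

1. *The right $A$-module $A$ is $\mathcal C$-injective, that is, $A$ is quasi-Frobenius.*
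2. *The right $A$-module $A^*$ is $\mathcal C$-projective.*
3. *Every $\mathcal C$-projective object of $\mathcal C_A$ is $\mathcal C$-injective.*
4. *Every $\mathcal C$-injective object of $\mathcal C_A$ is $\mathcal C$-projective.*
5. *$\mathbb S$ is an equivalence.*
6. *$\mathbb S$ is exact.*
7. *A right adjoint of $\mathbb S$ is exact.*
8. *$\mathbb N$ is an equivalence.*
9. *$A$ is Morita equivalent to a Frobenius algebra in $\mathcal C$.*

Let $\mathcal P$ and $\mathcal I$ be the full subcategories of ordinary projective and ordinary injective objects of $\mathcal C_A$. We show that all nine conditions are equivalent to
$$\mathcal P=\mathcal I.\tag{0}$$

### Previous work

The only earlier proof I know is Shimizu's. It develops coherence identities and Yoneda lemmas for internal Homs, and then equips $\mathbb S$ with a twisted module structure and a trace [Sh, §§2, 4].

The trace supplies the Frobenius form in (9). The converse uses the Nakayama isomorphism $B^{**}\to B$ of a Frobenius algebra and the Eilenberg–Watts theorem inside $\mathcal C$ [Sh, §§5.2–5.3]. The passage from (1)–(4) to (5) and (9) goes through an isomorphism $\mathbb N\cong\mathbb N_{\mathcal C}(\mathbf 1)\otimes\mathbb S$ and the invertibility of $\mathbb N_{\mathcal C}(\mathbf 1)$. These rest on the Nakayama calculus of [FSS].

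Fuchs, Schaumann, Schweigert and Wood [FSSW] extended the relative Serre functor to Grothendieck–Verdier categories, together with the construction of a Frobenius structure from an isomorphism $P\cong\mathbb SP$. Coulembier, Stroiński and Zorman [CSZ] proved Shimizu's conjecture that simple algebras are quasi-Frobenius.

### What is new

The contribution is the proof. It uses no twisted module structure, trace, Nakayama isomorphism or internal Eilenberg–Watts theorem, and it never compares $\mathbb S$ with $\mathbb N$. Two short arguments replace these tools.

* **A counting argument gives (9).** After a Morita equivalence, the regular module $B$ contains each indecomposable projective exactly once. Its dual $B^*$ is then injective and has the same endomorphism ring. Under (0), this forces $B^*\cong B$. So the equivalence of (1) and (9) needs no Serre functor.
* **The definition of $\mathbb S$ suffices for (5)–(7).** The isomorphism (1.2) alone shows that $\mathbb S$, like $\mathbb N$, restricts to an equivalence $\mathcal P\to\mathcal I$.

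As a by-product, the hypothesis that $\mathbf 1$ is simple disappears.

No result of [Sh] is used, but several ideas are borrowed. Lemma 1 is well known [EO]. Testing $\mathcal C$-projectivity by tensoring with projectives goes back to [EO] and appears in [Sh, §5.1]. The generator chosen in Section 4 is also the one in [Sh, §5.3]. For vector spaces, that section reduces to Nakayama's result that basic self-injective algebras are Frobenius [Na]. Lemma 4 adapts the classical proof that a right Serre functor is fully faithful [RV, §I.1]. Section 6 starts from the usual construction of a Serre functor by representability.

## 2. Standard facts

We use only the following background. We write $\operatorname{add}M$ for the category of direct summands of finite direct sums of copies of $M$.

**Finite abelian categories.**

**(F1)** The Krull–Schmidt theorem holds. If $M=\bigoplus_{i=1}^rM_i^{\oplus d_i}$ with pairwise non-isomorphic indecomposables $M_i$ and all $d_i\ge1$, then
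$$\operatorname{End}(M)/\mathrm{rad}\cong\prod_{i=1}^r\operatorname{Mat}_{d_i}(\Delta_i)$$
for division rings $\Delta_i$. So the ring $\operatorname{End}(M)$ determines $r$ and the multiset of the $d_i$.

**(F2)** Up to isomorphism, there are equally many indecomposable projectives and indecomposable injectives, and their number is finite. So if one of the classes of projectives and injectives contains the other, the two coincide.

**(F3)** An object $G$ is a *projective generator* if $\operatorname{Hom}(G,-)$ is exact and faithful. Equivalently, $\operatorname{add}G$ is the category of all projectives. In that case $\operatorname{Hom}(G,-)$ also reflects exactness. The dual statements hold for injective cogenerators.

**(F4)** A functor $F$ from the projectives to an abelian category has a right exact extension, unique up to isomorphism. It sends an object with projective presentation $P_1\to P_0$ to $\operatorname{coker}(FP_1\to FP_0)$.

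**(F5)** A left exact contravariant functor to finite-dimensional vector spaces is representable [DSS1, §1.2].

**Rigidity and modules.** The tensor product is exact in each variable. The forgetful functor $U\colon\mathcal C_A\to\mathcal C$ is exact and faithful. For $X,Y,Z\in\mathcal C$ and $M,N\in\mathcal C_A$, there are the usual adjunctions
$$\begin{aligned}
\operatorname{Hom}(X\otimes Y,Z)&\cong\operatorname{Hom}(X,Z\otimes Y^*),\\
\operatorname{Hom}_A(X^*\otimes M,N)&\cong\operatorname{Hom}_A(M,X\otimes N),\\
\operatorname{Hom}_A(X\otimes A,M)&\cong\operatorname{Hom}(X,UM).
\end{aligned}\tag{2.1}$$
Combining them with (1.1) and the Yoneda lemma gives natural isomorphisms
$$[A,M]\cong UM,\qquad[X\otimes A,M]\cong UM\otimes X^*,\qquad[M,X\otimes N]\cong X\otimes[M,N].\tag{2.2}$$
By (1.1), the internal Hom is left exact in each variable.

Duality $L\mapsto L^*$ is an anti-equivalence from the category ${}_A\mathcal C$ of left modules to $\mathcal C_A$ [DSS2, Lemma 2.4.13]. This is how $A^*$ becomes a right module.

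For an algebra $B$, (2.1) gives $\operatorname{Hom}(B,\mathbf 1)\cong\operatorname{Hom}(\mathbf 1,B^*)\cong\operatorname{Hom}_B(B,B^*)$, and this bijection is $\lambda\mapsto\phi_\lambda$. Hence
$$B\text{ is Frobenius}\iff B\cong B^*\text{ in }\mathcal C_B.\tag{2.3}$$

**The Morita theorem.** *Let $G\in\mathcal C_A$ be such that $[G,-]$ is exact and faithful. Then $B=[G,G]$ is an algebra, and $[G,-]\colon\mathcal C_A\to\mathcal C_B$ is an equivalence of $\mathcal C$-module categories. It sends $G$ to the regular module $B$.*

This is due to Ostrik and Etingof–Ostrik; see [EGNO, Theorem 7.10.1]. For an arbitrary field and unit object, see [DSS1, Theorem 2.24]. It holds for all algebras $A$ and is also an input to Shimizu's proof.

## 3. Conditions (1)–(4)

Fix a projective generator $Q$ of $\mathcal C$.

**Lemma 1.** *The object $Q\otimes X$ is projective for every $X\in\mathcal C$. Each of $Q$, $Q^*$, ${}^*Q$ and $Q^{**}$ is both a projective generator and an injective cogenerator of $\mathcal C$.*

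*Proof.* The functor $\operatorname{Hom}(Q\otimes X,-)\cong\operatorname{Hom}(Q,-\otimes X^*)$ is exact, which proves the first claim. Consequently $Q\otimes-$ takes short exact sequences to split ones, so $\operatorname{Hom}(Q^*,-)\cong\operatorname{Hom}(\mathbf 1,Q\otimes-)$ is exact.

The dualities exchange projective generators and injective cogenerators. Thus $Q^*$ is an injective cogenerator, and we have just seen that it is projective. By (F2), the projectives and injectives of $\mathcal C$ coincide. Hence so do its projective generators and injective cogenerators, and the dualities preserve this class. ∎

**Lemma 2.** *For any algebra $A$ the following hold.*

*(a) $\mathcal P=\operatorname{add}(Q\otimes A)$ and $\mathcal I=\operatorname{add}(Q\otimes A^*)$.*

*(b) A module $M$ is $\mathcal C$-projective if and only if $Q\otimes M\in\mathcal P$. It is $\mathcal C$-injective if and only if $Q\otimes M\in\mathcal I$.*

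*(c) Every projective module is $\mathcal C$-projective.*

*Proof.* (a) The functor $\operatorname{Hom}_A(Q\otimes A,-)\cong\operatorname{Hom}(Q,U-)$ is exact and faithful, so $Q\otimes A$ is a projective generator. In the same way, $A\otimes{}^*Q$ is a projective generator of ${}_A\mathcal C$. Its dual $Q\otimes A^*$ is therefore an injective cogenerator of $\mathcal C_A$.

(b) The functors $\operatorname{Hom}(Q,-)$ and $\operatorname{Hom}(Q^*,-)$ preserve and reflect exactness, and
$$\operatorname{Hom}(Q,[M,-])\cong\operatorname{Hom}_A(Q\otimes M,-),\qquad\operatorname{Hom}(Q^*,[-,M])\cong\operatorname{Hom}_A(-,Q\otimes M).$$

(c) For $P\in\mathcal P$, the functor $\operatorname{Hom}_A(Q\otimes P,-)\cong\operatorname{Hom}_A(P,{}^*Q\otimes-)$ is exact. Now apply (b). ∎

**Proof that (0)–(4) are equivalent.** By Lemma 2(b), condition (0) implies (3) and (4). By Lemma 2(a,b), $A$ is $\mathcal C$-projective and $A^*$ is $\mathcal C$-injective, so (3) implies (1) and (4) implies (2). By the same lemma, (1) says $\mathcal P\subseteq\mathcal I$ and (2) says $\mathcal I\subseteq\mathcal P$. Either inclusion gives (0) by (F2). ∎

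## 4. Condition (9)

Condition (0) depends only on the abelian category $\mathcal C_A$, so it is Morita invariant.

**Proof of (9) ⇒ (0).** If $B$ is Frobenius, then $Q\otimes B\cong Q\otimes B^*$ in $\mathcal C_B$ by (2.3). So $B$ satisfies (0) by Lemma 2(a). ∎

**Proof of (0) ⇒ (9).** Let $G$ be the direct sum of the $n$ indecomposable projectives of $\mathcal C_A$, one from each isomorphism class. The functor $[G,-]$ is exact by Lemma 2(c). It is faithful because $\operatorname{Hom}(\mathbf 1,[G,-])\cong\operatorname{Hom}_A(G,-)$ is.

By the Morita theorem, $A$ is Morita equivalent to $B=[G,G]$, and the regular module $B$ is the direct sum of the $n$ indecomposable projectives of $\mathcal C_B$. Let $m$ and $u$ be the multiplication and unit of $B$. We make two observations.

*The module $B^*$ is injective.* Since $B\in\operatorname{add}(Q\otimes B)$, the object $B$ is projective in $\mathcal C$ by Lemma 1. Hence the free left module $B\otimes B$ is projective in ${}_B\mathcal C$. The left module $B$ is a retract of it, via $\mathrm{id}\otimes u$ and $m$. So $B$ is projective in ${}_B\mathcal C$, and its dual $B^*$ is injective in $\mathcal C_B$.

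*The modules $B^*$ and $B$ have isomorphic endomorphism rings.* Give $\operatorname{Hom}(\mathbf 1,B)$ the product $ab=m\circ(a\otimes b)$. Then there are ring isomorphisms
$$\operatorname{End}_{\mathcal C_B}(B)\cong\operatorname{Hom}(\mathbf 1,B)\cong\operatorname{End}_{{}_B\mathcal C}(B)^{\mathrm{op}}\cong\operatorname{End}_{\mathcal C_B}(B^*),$$
given by left multiplication, right multiplication and duality, respectively.

By (F1), $B^*$ is therefore a direct sum of $n$ pairwise non-isomorphic indecomposables. They are injective, hence projective by (0). There are only $n$ indecomposable projectives, so $B^*\cong B$. By (2.3), $B$ is Frobenius. ∎

## 5. Conditions (5)–(8)

**Lemma 3.** *A right exact endofunctor $F$ of $\mathcal C_A$ that restricts to an equivalence $\mathcal P\to\mathcal I$ is an equivalence if and only if $\mathcal P=\mathcal I$.*

*Proof.* An equivalence carries $\mathcal P$ onto $\mathcal P$, which gives one direction. Conversely, suppose $\mathcal P=\mathcal I$. Use (F4) to extend a quasi-inverse of $F|_{\mathcal P}$ to a right exact endofunctor $F'$. The functors $FF'$ and $F'F$ are right exact and isomorphic to the identity on $\mathcal P$. By (F4), they are isomorphic to the identity. ∎

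**Lemma 4.** *For any algebra $A$, both $\mathbb N$ and $\mathbb S$ restrict to equivalences $\mathcal P\to\mathcal I$.*

*Proof.* Since idempotents split, it suffices to show that each functor is fully faithful on $\mathcal P$ and sends some projective generator to an injective cogenerator.

For $\mathbb N$ this is classical. It sends $R$ to the injective cogenerator $DR$, and the induced map $R=\operatorname{End}_R(R)\to\operatorname{End}_R(DR)$ is bijective by linear duality.

For $\mathbb S$, note that (1.2) applies to every $P\in\mathcal P$ by Lemma 2(c). Applying $\operatorname{Hom}(\mathbf 1,-)$ to it gives
$$\operatorname{Hom}_A(M,\mathbb SP)\cong\operatorname{Hom}([P,M],\mathbf 1).\tag{5.1}$$
For the projective generator $P=Q\otimes A$, the right side is
$$\operatorname{Hom}(UM\otimes Q^*,\mathbf 1)\cong\operatorname{Hom}(UM,Q^{**})$$
by (2.2) and (2.1). This is exact and faithful in $M$ by Lemma 1. So $\mathbb S(Q\otimes A)$ is an injective cogenerator.

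For $P,P'\in\mathcal P$, apply (1.1), duality, (1.2) and (5.1) in turn:
$$\begin{aligned}
\operatorname{Hom}_A(P,P')&\cong\operatorname{Hom}(\mathbf 1,[P,P'])\cong\operatorname{Hom}([P,P']^*,\mathbf 1)\\
&\cong\operatorname{Hom}([P',\mathbb SP],\mathbf 1)\cong\operatorname{Hom}_A(\mathbb SP,\mathbb SP').
\end{aligned}$$
The composite $\theta$ is a linear bijection, natural in $P'$. Naturality gives $\theta(f)=\mathbb S(f)\circ\theta(\mathrm{id}_P)$. Hence $f\mapsto\mathbb S(f)$ is injective. Its source and target have the same finite dimension, so it is bijective. ∎

**End of the proof of the theorem.** Lemmas 3 and 4 give (0) ⇔ (5) and (0) ⇔ (8). Clearly (5) implies (6) and (7).

(6) ⇒ (1). Taking $M=A$ in (1.2) shows that the right exact functors $U\mathbb S$ and $[-,A]^*$ are isomorphic on $\mathcal P$. By (F4), they are isomorphic. So if $\mathbb S$ is exact, then $[-,A]$ is exact.

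(7) ⇒ (0). Suppose the right adjoint $\overline{\mathbb S}$ is exact. For $P\in\mathcal P$, the functor $\operatorname{Hom}_A(\mathbb SP,-)\cong\operatorname{Hom}_A(P,\overline{\mathbb S}-)$ is exact, so $\mathbb SP\in\mathcal P$. Lemma 4 gives $\mathcal I\subseteq\mathcal P$, and (F2) gives (0). ∎

## 6. Existence of the relative Serre functor

The statement of the theorem presupposes that $\mathbb S$ exists. We prove this too, so that nothing is imported from [Sh].

**Proposition 5.** *A right exact functor $\mathbb S$ satisfying (1.2) exists and is unique up to isomorphism.*

*Proof.* By (5.1) and the Yoneda lemma, $\mathbb S$ is determined on $\mathcal P$. Uniqueness follows from (F4).

For existence, let $P$ be $\mathcal C$-projective. The contravariant functor $\operatorname{Hom}([P,-],\mathbf 1)$ is left exact. By (F5), it is represented by a module $TP$, which depends functorially on $P$. Using (2.2), we get natural isomorphisms
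$$\begin{aligned}
\operatorname{Hom}(X,[M,TP])&\cong\operatorname{Hom}_A(X\otimes M,TP)\cong\operatorname{Hom}([P,X\otimes M],\mathbf 1)\\
&\cong\operatorname{Hom}(X\otimes[P,M],\mathbf 1)\cong\operatorname{Hom}(X,[P,M]^*).
\end{aligned}$$
Thus $[M,TP]\cong[P,M]^*$ naturally in $M$ and $P$. In particular, $UTP\cong[P,A]^*$.

Let $\mathbb S$ be the right exact extension of $T|_{\mathcal P}$. It remains to check that $\mathbb S$ agrees with $T$ on every $\mathcal C$-projective module $P$. Choose a projective presentation $P_1\to P_0\to P\to0$. The sequence
$$TP_1\to TP_0\to TP\to0$$
is exact, because its underlying sequence in $\mathcal C$ is obtained by applying the right exact functor $[-,A]^*$. Hence $\mathbb SP=\operatorname{coker}(TP_1\to TP_0)\cong TP$. This isomorphism is natural in $P$ because morphisms lift to projective presentations. ∎
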